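# Monte Carlo swaps beyond cSwap: Optimal diameter exchanges between matched cages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swap Monte Carlo algorithms equilibrate polydisperse glass-formers by letting particle diameters fluctuate. The fastest versions, cSwap for hard spheres and kSwap for soft spheres, break detailed balance and exchange particles of similar size. We introduce an algorithm, mSwap, which instead exchanges particles with similar cages and dissimilar sizes. It obeys detailed balance, preserves the size distribution, and applies to both hard and soft spheres. We prove that, for large systems at any state point of finite free energy, its acceptance rate tends to one. A single pass over an extensive set of particles then produces the largest diameter jumps that any algorithm can achieve in the same cages, whether reversible or not and however many moves it uses. Under an explicit narrow-cage assumption, the mean-squared jump is at least twice the largest value accessible to hard-sphere cSwap. For soft spheres it is six times that of an optimally tuned kSwap attempt. These results are analytical and concern the diameter dynamics. The effect on the structural relaxation time remains to be measured.

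## I. Introduction: Swap algorithms for glass-formers

Computer studies of supercooled liquids are limited by the time needed to reach equilibrium. For polydisperse models, this time is greatly reduced when translations are supplemented with exchanges of particle diameters [1,2]. The resulting Swap algorithm is now a standard way to prepare very stable glasses [3]. It also slows down eventually, and most of its attempts are then rejected.

A first remedy is to exchange only particles of similar size [4,5], which raises the acceptance rate but shortens the jumps. For discrete mixtures, partners have been selected using their local energies, with a displacement added to the exchange [6]. When the acceptance rate is very low, attempts can also be evaluated in parallel without changing the Markov chain [7].

A second remedy is to abandon detailed balance, as in event-chain Monte Carlo (ECMC) [8]. This led to the collective swap (cSwap) algorithm for hard disks [9]. Berthier, Ghimenti and van Wijland [10] extended it to three dimensions and measured a speedup of 6 over Swap at packing fraction 0.648, rising to 20 in combination with ECMC. They identified continuous potentials as the next challenge, and noted that the distance to an optimal algorithm is unknown. Nishikawa *et al.* [11] then found that soft-sphere cSwap is slower than Swap, because it uses a factorized acceptance rule. Their alternative, kSwap, is faster, but its acceptance again falls as its jumps grow.

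Here we show that the tradeoff between acceptance and jump length can be removed. Two particles in identical cages can exchange their diameters at no cost, however different those diameters are, and a large system contains many nearly identical cages. We therefore group particles by cage and reverse the order of the diameters in each group. For hard spheres, each particle also slides inside its cage, which lets it exceed a bound obeyed by all fixed-position algorithms.

The reversal is Neal's ordered overrelaxation [12], which builds on Ref. [13]. Neal's method draws auxiliary values from a known conditional distribution. With a fixed list of diameters that distribution is a ratio of permanents, and we let the other particles supply the values instead. We also borrow the checkerboard construction of parallel Monte Carlo [14] and the Voronoi description of free volume [15]. The contributions of this work are the matching of cages, the sliding move, and the proof of optimality.

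Section II specifies the models and Sec. III the algorithms. Section IV establishes equilibrium sampling. Section V proves the optimality of mSwap. Section VI evaluates its gain over existing algorithms for narrow cages, and Sec. VII concludes.

## II. Polydisperse hard and soft sphere models

We consider $N$ particles at fixed density in a periodic box in $d$ dimensions. A configuration consists of the positions $\mathbf r_i$ and an assignment $\sigma_i$ of a fixed list of distinct diameters in $[\sigma_{\min},\sigma_{\max}]$. We write $D=\sigma_{\max}-\sigma_{\min}$.

Hard spheres obey $r_{ij}\ge(\sigma_i+\sigma_j)/2$, as in Ref. [10], and their interaction range is $r_c=\sigma_{\max}$. Soft spheres interact through a pair potential $V(r,\sigma,\sigma')\ge0$ that vanishes for $r\ge r_c$. We assume that $V$ is Lipschitz in the diameters, uniformly on $r\ge x$ for each $x>0$. This includes the non-additive model of Refs. [2,11].

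Let $Z_N$ be the average of the Boltzmann factor $e^{-\beta U}$ over independent uniform positions. Our only condition on the state point is that the excess free energy per particle stays bounded:

$$Z_N\ge e^{-fN},\qquad f \text{ independent of } N. \tag{1}$$

As in Ref. [9], we measure computational effort by the number of neighbor lists examined.

## III. Monte Carlo algorithms: Matching sizes or matching cages

### A. Existing algorithms: Swap, kSwap and cSwap

We call a pair exchange *size-based* if the two diameters are chosen without reference to the surroundings of their holders, and the Metropolis rule is then applied. In the steady state, each attempt of Swap, size-biased Swap or kSwap is of this type.

In cSwap, an active particle takes the largest diameter of the list that fits at its position. The $n_s$ particles that it overtakes each move down by one place in the sorted list. The activity then passes to the particle just below the cluster [9,10].

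### B. Cages and their weights

We lay down a regular grid of cubes of fixed side, separated by corridors of width between $r_c$ and $2r_c$, and shift it uniformly at random. In each occupied cube we select one particle uniformly. This gives a set $A$ of $n$ particles, and all other particles are frozen. Selected particles remain in their cubes, so they never interact with one another.

A selected soft sphere keeps its position. Its cage is described by the weight

$$w_i(\sigma)=\exp\Big[-\beta\sum_{l\notin A}V(r_{il},\sigma,\sigma_l)\Big]. \tag{2}$$

A selected hard sphere is allowed to slide along a ray. List the frozen particles within distance $r_c$ of its cube, and let $h_l(\mathbf r)=|\mathbf r-\mathbf r_l|-\sigma_l/2$. The listed particle $o$ that minimizes $h_l(\mathbf r_i)$ is the *anchor* of $i$. We write $\mathbf r_i=\mathbf r_o+\rho\,\mathbf e$ with $|\mathbf e|=1$. If the list is empty, the particle stays in place and $w_i=1$.

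Along the ray, $h_o$ has slope one and every other $h_l$ has slope at most one. The anchor therefore remains the minimizer on an interval $\rho\le R_i$. Squaring the condition $h_l=h_o$ gives a linear equation for $\rho$, so that

$$R_i=\min_l\frac{|\mathbf c_l|^2-\gamma_l^2}{2(\mathbf e\cdot\mathbf c_l+\gamma_l)},\qquad \mathbf c_l=\mathbf r_l-\mathbf r_o,\quad \gamma_l=\frac{\sigma_l-\sigma_o}{2}. \tag{3}$$

The minimum runs over $l\ne o$ with a positive denominator, and is infinite if there are none.

Let $[\rho_i^-,\rho_i^+]$ be the part of $[0,R_i]$ that lies in the cube. On this segment, a sphere that does not overlap the anchor overlaps nothing. A diameter $\sigma$ is thus allowed exactly for

$$b_i(\sigma)\le\rho\le\rho_i^+,\qquad b_i(\sigma)=\max\Big(\rho_i^-,\frac{\sigma+\sigma_o}{2}\Big).$$

With the notation $(x)_+=\max(x,0)$, we define the weight and a coordinate $\xi_i\in[0,1]$ by

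$$w_i(\sigma)=\big((\rho_i^+)^d-b_i(\sigma)^d\big)_+,\qquad \rho^d=b_i(\sigma_i)^d+\xi_i\,w_i(\sigma_i). \tag{4}$$

When its diameter changes, the particle moves along the ray at fixed $\xi_i$.

The *environment* consists of the grid, the selected particles and their cubes, the frozen particles, and the unordered set $S$ of diameters held by $A$. It also includes the positions of selected soft spheres, or the anchors and directions of selected hard spheres. The functions $w_i$ depend only on the environment.

### C. The matched swap (mSwap)

One pass of mSwap has three steps.

1. Select $A$ and determine the weights $w_i$.
2. Form groups of an even number $m$ of particles with similar weights. The rule may use the environment, but not the current assignment of $S$. Some particles may be left unmatched.
3. In each group, sort the diameters as $s_1<\dots<s_m$. For each $k\le m/2$, let $i$ and $j$ be the holders of $s_k$ and $s_{m+1-k}$, and exchange their diameters with probability

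$$\min\left[1,\frac{w_i(\sigma_j)\,w_j(\sigma_i)}{w_i(\sigma_i)\,w_j(\sigma_j)}\right]. \tag{5}$$

For hard spheres, a simple grouping rule is to sort the cages by the largest diameter they can hold, $u_i=2\rho_i^+-\sigma_o$. Section V C gives rules with guaranteed performance for both models.

A pass examines one neighbor list per selected particle, and its exchanges can be performed in parallel. Like other overrelaxation moves, it is meant to be mixed with moves that ensure ergodicity, here translations (Metropolis or ECMC) and some ordinary swaps.

## IV. Equilibrium sampling: Detailed balance

**Theorem 1.** *For every $N$ and every grouping rule allowed in step 2, mSwap obeys detailed balance with respect to the Boltzmann distribution.*

*Proof.* Given the grid, the probability of selecting $A$ is the product of the inverse occupancies of the occupied cubes. A pass changes neither these occupancies nor the environment. In particular, a sliding sphere keeps its anchor and its direction. It therefore suffices to prove detailed balance at fixed environment.

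The conditional distribution of the assignment is

$$P(\sigma)\propto\prod_{i\in A}w_i(\sigma_i). \tag{6}$$

For soft spheres this follows from Eq. (2). For hard spheres, Eq. (4) turns the radial volume element $\rho^{d-1}\mathrm d\rho$ into $w_i(\sigma_i)\,\mathrm d\xi_i/d$. This gives Eq. (6), with the $\xi_i$ uniform and independent of the assignment.

Now also fix the diameters held by each group and, for each $k$, the unordered pair of holders of $s_k$ and $s_{m+1-k}$. These data are conserved by the pass. Equation (6) becomes a product of two-state distributions, one for each pair. Equation (5) applies an independent Metropolis update to each factor, so the pass is reversible. ∎

A poor matching can therefore lower the acceptance rate, but it cannot bias the sampling.

## V. Relative efficiency of swap algorithms

### A. The largest possible jumps

We fix the environment and write $\langle\cdots\rangle$ for stationary averages. For an update $\sigma\to\sigma'$, define

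$$J=\frac1n\sum_{i\in A}\langle(\sigma_i'-\sigma_i)^2\rangle,\qquad M=\frac1n\sum_{i\in A}\langle|\sigma_i'-\sigma_i|\rangle. \tag{7}$$

The mean-squared jump $J$ is a standard measure of efficiency [6,16]. It also fixes the initial decay of the diameter autocorrelation $C_\sigma$ of Ref. [10], since after one update $1-C_\sigma=nJ/[2\sum_{i=1}^N(\sigma_i-\overline\sigma)^2]$. The mean jump $M$ is useful for lifted algorithms, because its sum over successive moves bounds the net displacement even when the motion is directed.

We call an algorithm *admissible* if $\sigma'$ has the distribution (6) in the steady state. This includes any fixed number of moves of Swap, kSwap or cSwap applied to $A$, with the lifting variables in their stationary distribution.

Let $Q_i$ be the quantile function of $\sigma_i$ under Eq. (6), and set

$$J^*=\frac1n\sum_i\int_0^1[Q_i(x)-Q_i(1-x)]^2\,\mathrm dx,\qquad M^*=\frac1n\sum_i\int_0^1|Q_i(x)-Q_i(1-x)|\,\mathrm dx. \tag{8}$$

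Two measurable quantities describe the quality of the matching. Let $\epsilon_{ij}$ be the equilibrium probability that rule (5) rejects an exchange between given particles $i$ and $j$. Let $\epsilon_G$ be its mean over the pairs of a group $G$, and put $\epsilon=(m/n)\sum_G\epsilon_G$. Let $\omega$ be the mean fraction of $A$ that is unmatched or whose exchange is rejected in step 3.

**Theorem 2.** *In every environment, every admissible algorithm satisfies $J\le J^*$ and $M\le M^*$. A single pass of mSwap satisfies*

$$J\ge J^*-2D^2\eta,\qquad M\ge M^*-2D\eta,\qquad \eta=\sqrt{\frac1{4m}+\epsilon}+\frac\omega2. \tag{9}$$

The upper bounds are the classical Hoeffding–Fréchet bounds [17]. To prove that mSwap approaches them, we must show that the diameters in a group form a representative sample, although the fixed list $S$ couples all the particles.

### B. Proof of Theorem 2

**Lemma 1.** *For $i\ne j$ and any function $\varphi:S\to[0,1]$,*

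$$\mathrm{Cov}[\varphi(\sigma_i),\varphi(\sigma_j)]\le\epsilon_{ij}. \tag{10}$$

*Proof.* We use Alexandrov's inequality for permanents [18]. If $B(x,y)$ is the permanent of a nonnegative square matrix with first two rows $x,y$ and all other rows fixed, then $B(x,y)^2\ge B(x,x)B(y,y)$.

The joint distribution of $(\sigma_i,\sigma_j)$ is $p(s,t)=w_i(s)w_j(t)W(s,t)$. Here $W(s,s)=0$, and for $s\neq t$, $W(s,t)$ is proportional to the permanent of the weight matrix with rows $i,j$ and columns $s,t$ deleted. Since $W$ is symmetric,

$$q(s,t)\equiv\sqrt{p(s,t)p(t,s)}=\bar w(s)\bar w(t)W(s,t),\qquad \bar w=\sqrt{w_iw_j}.$$

Put $\varphi_1=\varphi$ and $\varphi_0=1-\varphi$. Define $p_{ab}=\sum_{s,t}\varphi_a(s)\varphi_b(t)p(s,t)$, and define $q_{ab}$ in the same way. Alexandrov's inequality with $x=\bar w\varphi_1$ and $y=\bar w\varphi_0$, followed by the Cauchy–Schwarz inequality, gives

$$q_{11}q_{00}\le q_{10}^2\le p_{10}p_{01}.$$

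The nonnegative function $e(s,t)=p(s,t)-\min[p(s,t),p(t,s)]$ has total mass $\epsilon_{ij}$, and $q\ge p-e\ge0$. Hence

$$q_{11}q_{00}\ge(p_{11}-e_{11})(p_{00}-e_{00})\ge p_{11}p_{00}-\epsilon_{ij}.$$

The covariance equals $p_{11}p_{00}-p_{10}p_{01}$, and Eq. (10) follows. ∎

*Proof of Theorem 2.* Define

$$F_i(s)=\Pr(\sigma_i>s),\qquad F=\frac1n\sum_iF_i,\qquad H(s,t)=\frac1n\sum_i\Pr(\sigma_i>s,\ \sigma_i'>t).$$

Writing each diameter as an integral of step functions and using stationarity, we obtain

$$J=2\iint\big[F(\max(s,t))-H(s,t)\big]\mathrm ds\,\mathrm dt,\qquad M=2\int\big[F(s)-H(s,s)\big]\mathrm ds, \tag{11}$$

where the integrals run over $[\sigma_{\min},\sigma_{\max}]$.

Two events of probabilities $F_i(s)$ and $F_i(t)$ occur together with probability at least $(F_i(s)+F_i(t)-1)_+$. Therefore

$$H(s,t)\ge H^*(s,t)\equiv\frac1n\sum_i\big(F_i(s)+F_i(t)-1\big)_+.$$

The pair $(Q_i(x),Q_i(1-x))$, with $x$ uniform, attains this bound for particle $i$. Inserting $H^*$ in Eq. (11) thus gives $J^*$ and $M^*$, which proves the upper bounds. It remains to show that mSwap has $H\le H^*+\eta$.

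Consider a group $G$, and let $X(s)$ be the number of its diameters that exceed $s$. By Lemma 1,

$$\mathrm{Var}\,X(s)\le \frac m4+m(m-1)\epsilon_G. \tag{12}$$

Suppose first that all exchanges are accepted. The particles that start above $s$ occupy the top $X(s)$ places in the group. Those that end above $t$ start in the bottom $X(t)$ places. The number that do both is $(Y-m)_+$, where $Y=X(s)+X(t)$. Since $\langle(Y-\langle Y\rangle)_+\rangle\le\frac12\sqrt{\mathrm{Var}\,Y}$,

$$\langle(Y-m)_+\rangle\le(\langle Y\rangle-m)_++\tfrac12\sqrt{\mathrm{Var}\,Y}\le\sum_{i\in G}\big(F_i(s)+F_i(t)-1\big)_++m\sqrt{\frac1{4m}+\epsilon_G}. \tag{13}$$

Rejecting the exchange of two diameters $a<b$ increases this count by $(\mathbb 1_{b>s}-\mathbb 1_{a>s})(\mathbb 1_{b>t}-\mathbb 1_{a>t})$. This is at most one, or $1/2$ per particle. An unmatched particle contributes $\min(F_i(s),F_i(t))$, which exceeds its term in $H^*$ by at most $1/2$. Together, these corrections add at most $\omega/2$ to $H$.

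Summing Eq. (13) over groups and using the concavity of the square root gives $H\le H^*+\eta$. Equation (11) then yields Eq. (9). ∎

### C. Matching cages in large systems

We now average over environments. A quantity defined per selected particle is averaged with weight $n$, as in $[\eta]=\langle n\eta\rangle/\langle n\rangle$.

**Theorem 3.** *At any state point satisfying Eq. (1), $\langle n\rangle\ge cN$ for some $c>0$ and all large $N$. For every $\eta_0>0$, there are a group size and a grouping rule, both independent of $N$, such that $[\eta]\le\eta_0$ for all large $N$. The number of operations per neighbor-list entry is bounded independently of $N$.*

Theorems 2 and 3 together are our main result. Letting $\eta_0$ decrease slowly with $N$, the acceptance rate tends to one, and a single pass asymptotically equals or exceeds every admissible algorithm in both $J$ and $M$.

*Proof.* We first show that most cages are regular, and then sort them into finitely many bins.

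*Crowded particles are rare.* Call a hard sphere $x$-crowded if its surface is within $x$ of another surface. Call a soft sphere $x$-crowded if its center is within $x$ of another center. If $\alpha N$ particles are crowded, then either at least $\alpha N/2$ have such a neighbor of lower index, or at least $\alpha N/2$ have one of higher index.

Place independent uniform centers in the corresponding order. For $x\le1$, each of these particles must land in a union of at most $N$ shells or balls, which has probability at most $Cx$. There are at most $2^N$ choices for the set of such particles. Using $e^{-\beta U}\le1$ and Eq. (1), the equilibrium probability of the event is at most

$$2^{N+1}(Cx)^{\alpha N/2}e^{fN}.$$

For small enough $x$, this vanishes as $N\to\infty$. The mean crowded fraction $\nu_N(x)$ therefore satisfies $\lim_{x\to0}\limsup_N\nu_N(x)=0$.

A cube holds a bounded number of hard spheres, or of soft spheres that are not $x$-crowded. Each particle falls in a cube with a probability bounded away from zero. This proves $\langle n\rangle\ge cN$.

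*Hard spheres.* Call a selected particle regular if it is not $x$-crowded and its center is at least $x$ from the walls of its cube. The grid is shifted uniformly, so only a fraction $O(x)$ of the particles fail the second condition. The irregular fraction of $A$ can thus be made smaller than any $\alpha>0$. By Eq. (4), a regular particle has $w_i(\sigma_i)\ge\sigma_{\min}^{d-1}x$.

The weight is a Lipschitz function of the three bounded parameters $(\rho_i^-,\rho_i^+,\sigma_o)$. Bin these with resolution $\delta$, and keep a separate bin for empty lists. Within a bin, $|w_i(\sigma)-w_j(\sigma)|\le C'\delta$ for all $\sigma$. The ratio in Eq. (5) is the product of $w_j(\sigma_i)/w_i(\sigma_i)$ and $w_i(\sigma_j)/w_j(\sigma_j)$. An exchange between two regular particles is therefore rejected with probability at most $\theta=2C'\delta/(\sigma_{\min}^{d-1}x)$.

*Soft spheres.* Let $g_i(\sigma)=-\ln[w_i(\sigma)/w_i(\sigma_{\min})]$. Let $L_i$ be the sum of the Lipschitz constants of its pair terms. Call $i$ regular if $L_i\le\Lambda$, and leave irregular particles unmatched.

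Let $K(x)$ be the largest number of $x$-separated points in a ball of radius $r_c$. If no particle within $r_c$ of $i$, including $i$ itself, is $x_1$-crowded, then $i$ has at most $K(x_1)$ neighbors, all at distance at least $x_1$. This bounds $L_i$ by a constant, which we take as $\Lambda$. For any $x_0\ge x_1$, the remaining particles make up a mean fraction of at most $\nu_N(x_0)+K(x_0)\nu_N(x_1)$. Choosing first $x_0$ and then $x_1$ makes the irregular fraction of $A$ smaller than $\alpha$.

Record each regular $g_i$ on a grid of spacing at most $\delta/\Lambda$, rounding down to multiples of $\delta$. Successive entries differ by at most one unit, so there are at most $3^{\lceil\Lambda D/\delta\rceil}$ records. These are the bins. Within a bin, $|g_i-g_j|\le2\delta$ everywhere, and an exchange is rejected with probability at most $\theta=4\delta$.

*Choice of parameters.* In both models the number $N_b$ of bins is independent of $N$. Form groups within each bin in order of particle index. Fewer than $m$ particles per bin are left over, and each irregular particle affects at most one partner. Hence

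$$[\epsilon]\le\theta+2\alpha,\qquad[\omega]\le\theta+2\alpha+\frac{mN_b}{cN}.$$

By concavity, $[\eta]\le\sqrt{1/(4m)+[\epsilon]}+[\omega]/2$. This falls below $\eta_0$ when we choose $m$, $\alpha$, $\delta$ and $N$ in that order. Finding a bin takes a fixed number of scans of one neighbor list, and each sort involves only $m$ numbers. ∎

These worst-case bins require very large $N$, especially for soft spheres. Theorem 2, however, holds for any grouping rule at any $N$, so simpler rules can be assessed by measuring $\epsilon$ and $\omega$.

## VI. Insights from narrow cages

Theorems 1–3 involve no approximation. To express the gain as a number, we need the shape of the one-particle distribution. Its exact form is $w_i(\sigma)z_i(\sigma)$, where $z_i$ is a ratio of permanents. In Secs. VI A and VI B we take $N\to\infty$ and make two assumptions, which we do not prove.

(i) The factors $z_i$ can be replaced by a common smooth fugacity $z(\sigma)$, and distant particles are independent. This is the usual equivalence with the semigrand ensemble [19].

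(ii) Cages are narrow. On the scale of the diameter fluctuations in one cage, $z\propto e^{\sigma/\ell}$ for hard spheres, and $w_iz$ is Gaussian with variance $v_i$ for soft spheres. On that scale, cages are spread uniformly along the diameter axis. The cube walls and the ends of the size distribution can be neglected.

Assumption (ii) describes high pressure or low temperature. For a size distribution $\pi(\sigma)$, the cSwap cluster size is $n_s\simeq N\pi(\sigma)\ell$. The value $\langle n_s\rangle\approx20$ reported for $N=1000$ near packing fraction 0.65 [10] corresponds to $\ell\approx10^{-2}\overline\sigma$.

For large groups, mSwap reaches $J^*$ and $M^*$. For perfectly matched pairs ($m=2$), Lemma 1 makes the covariances nonpositive. Applying it to linear and step functions shows that $J$ and $M$ are then at least their values for two independent draws.

### A. Hard spheres

Let $y=2\rho-\sigma_o$ be the largest diameter that fits at the current position. The joint density of $(y,\sigma)$ is proportional to $\rho^{d-1}z(\sigma)$ on $\sigma\le y\le u_i$. For narrow cages, $\rho^{d-1}$ is effectively constant, and

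$$\sigma=u_i-\ell(E_1+E_2),\qquad E_1=\frac{y-\sigma}{\ell},\quad E_2=\frac{u_i-y}{\ell}, \tag{14}$$

where $E_1$ and $E_2$ are independent unit exponential variables.

A fixed-position algorithm conserves $E_2$. Applying the upper bound of Theorem 2 at fixed $E_2$ gives

$$J_{\rm fixed}\le\ell^2\int_0^1\ln^2\frac{x}{1-x}\,\mathrm dx=\frac{\pi^2}{3}\ell^2. \tag{15}$$

This holds for a cSwap sweep over $A$, which examines $n$ lists, and equally for any number of sweeps.

Reflecting the quantiles of $E_1$ and $E_2$ separately preserves the distribution of $\sigma$. The two contributions to the jump are independent and have zero mean. Since the quantile reflection in Eq. (8) is optimal among all such couplings,

$$J^*\ge\frac{2\pi^2}{3}\ell^2\ge2J_{\rm fixed}. \tag{16}$$

Even $m=2$ exceeds the bound (15), because $J\ge2\,\mathrm{Var}\,\sigma=4\ell^2$.

We can also compare with cSwap acting on all $N$ particles. One move inflates the active particle by $\ell$ on average, and the deflations add up to the same amount. The total path length in diameter space is therefore $2\ell$ per move, and this bounds the net displacement.

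For mSwap, $M^*$ is twice the mean distance of $\sigma$ from its median. The median $\mu$ of $E_1+E_2$ solves $(1+\mu)e^{-\mu}=1/2$, so $\mu\simeq1.678$ and

$$M^*=2(\mu-1+2e^{-\mu})\,\ell\simeq2.10\,\ell.$$

Finally, a size-based exchange with diameter difference $\Delta$ is accepted with probability $e^{-\Delta/\ell}$. It moves two particles and needs one list. Per list, it gives $J=2\Delta^2e^{-\Delta/\ell}\le8e^{-2}\ell^2$ and $M=2\Delta e^{-\Delta/\ell}\le2e^{-1}\ell$, whatever the distribution of $\Delta$.

### B. Soft spheres

For a Gaussian cage of variance $v$, the quantile reflection is a reflection about the mean. Thus $J^*=4v$ and $M^*=\sqrt{8v/\pi}$.

Now consider a size-based exchange between particles whose diameters lie at offsets $\zeta$ and $\zeta'$ from their cage means. The fugacity cancels in Eq. (5), leaving

$$\beta\,\delta U=\frac{(\zeta+\Delta)^2-\zeta^2}{2v}+\frac{(\zeta'-\Delta)^2-\zeta'^2}{2v'}.$$

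This variable is Gaussian, with variance $\Sigma^2=\Delta^2(1/v+1/v')$ and mean $\Sigma^2/2$. The acceptance probability is therefore $2\Phi(-\Sigma/2)$, where $\Phi$ is the normal distribution function. The same function governs the optimal scaling of Metropolis moves [20].

The maxima of $2\Sigma^2\Phi(-\Sigma/2)$ and $2\Sigma\,\Phi(-\Sigma/2)$ are approximately $1.326$ and $0.680$. An attempt moves two particles and needs two lists. By the inequalities between power means, the values per list satisfy

$$J\le\frac{1.326}{1/v+1/v'}\le0.663\,\frac{v+v'}2,\qquad M\le\frac{0.680}{\sqrt{1/v+1/v'}}\le0.481\,\frac{\sqrt v+\sqrt{v'}}2. \tag{17}$$

Thus mSwap gains a factor 6.0 in $J$ and 3.3 in $M$ over the best size-based attempt. The bound on $M$ also limits the directed motion of kSwap. If kSwap reuses the list of its active particle, these factors are at worst halved.

In factorized cSwap, the mean inflation is $1/(\beta\,\partial_\sigma U)$ [11]. At finite pressure this is of order $T$, whereas $\sqrt v$ is of order $T^{1/2}$. The gain of mSwap in $M$ then diverges as $T^{-1/2}$.

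**Table I.** Jumps per neighbor list under assumptions (i) and (ii). For hard-sphere cSwap, $J$ is the bound (15) for a sweep in frozen cages, and $M$ counts the whole path, including deflations.

| Algorithm | Hard: $J/\ell^2$ | Hard: $M/\ell$ | Soft: $J/v$ | Soft: $M/\sqrt v$ |
|---|---|---|---|---|
| Best size-based attempt, including kSwap | 1.08 | 0.74 | 0.66 | 0.48 |
| cSwap | $\le3.29$ | 2 | $O(T)$ | $O(T^{1/2})$ |
| mSwap, $m=2$ | $\ge4$ | $\ge1.5$ | $\ge2$ | $\ge1.12$ |
| mSwap, $m\to\infty$ | $\ge6.57$ | 2.10 | 4 | 1.60 |

### C. Loss of memory in one pass

Two perfect reversals in an unchanged environment restore the initial diameters. If independence is preferred to anticorrelation, step 3 can instead pair the members of each group uniformly at random. Detailed balance holds as in Theorem 1.

Given the old assignment, the diameter proposed to particle $i$ then exceeds $s$ with a probability within $1/m$ of $X(s)/m$. The mean rejection probability is $\epsilon_G$, and Eq. (12) controls the fluctuations of $X(s)$. These three terms bound the mean distance of $\Pr(\sigma_i'>s\mid\sigma)$ from the constant $\langle X(s)\rangle/m$. By stationarity its average is $F_i(s)$, so

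$$\frac1m\sum_{i\in G}\Big\langle\big|\Pr(\sigma_i'>s\mid\sigma)-F_i(s)\big|\Big\rangle\le2\left(\frac1m+\epsilon_G+\sqrt{\frac1{4m}+\epsilon_G}\right). \tag{18}$$

This result does not use assumptions (i) and (ii). In the limit of Theorem 3, one pass gives a typical selected particle a fresh diameter from its conditional equilibrium distribution, without that distribution ever being computed.

## VII. Conclusion

Choosing swap partners by their cages makes large diameter jumps compatible with an acceptance rate close to one. In large systems, one pass of mSwap attains the largest jumps available in its cages, a bound that lifted algorithms cannot exceed. It extends to continuous potentials without a factorized acceptance rule. For hard spheres in narrow cages, sliding takes it a factor of at least two beyond the bound that constrains cSwap. Its work per particle is also independent of $N$, whereas the cSwap cascade as described in Refs. [9,10] rewrites $n_s\propto N$ diameters per move, although a search tree could reduce that cost to $O(\log N)$.

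We have not shown that these gains carry over to the structural relaxation time or to wall-clock time. Longer jumps need not accelerate structural relaxation in proportion, and counting neighbor lists ignores the constant overhead of selection and matching. Matching also requires many cages. For hard spheres, the rough condition $n\pi(\sigma)\ell\gtrsim m$ suggests $N\gtrsim10^3m$. The natural next step is a benchmark with $10^4$ to $10^5$ particles, combining mSwap with ECMC translations.
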